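\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Malmquist--Takenaka series with bounded gaps]{Almost everywhere convergence of Malmquist--Takenaka series with bounded hyperbolic gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence in the unit disk generates an orthonormal system of rational functions, the Malmquist--Takenaka (MT) system. Mnatsakanyan conjectured that the maximal partial sum operator of the MT series is bounded on $L^2(\T)$ whenever consecutive points are at hyperbolic distance at most $D$. We prove this conjecture, on $L^p(\T)$ for all $1<p<\infty$, and show that the largest possible norm has order $e^{D/(2p)}$.
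\end{abstract}
\maketitle

\section{Introduction}

To a sequence $\mathbf a=(a_n)_{n\ge1}$ in the unit disk one attaches the functions
\[
B_n(z)=\prod_{j=1}^n\frac{|a_j|}{a_j}\,\frac{a_j-z}{1-\overline{a_j}z},\qquad
\phi_n(z)=B_n(z)\frac{\sqrt{1-|a_{n+1}|^2}}{1-\overline{a_{n+1}}z},\qquad n\ge0,
\]
where a factor with $a_j=0$ is read as $z$. The $\phi_n$ form the Malmquist--Takenaka (MT) system \cite{Mal,Tak}. It is orthonormal, and it is complete in $H^2(\T)$ exactly when
\begin{equation}\label{complete}
\sum_n(1-|a_n|)=\infty .
\end{equation}
The choice $a_n\equiv0$ gives Fourier series. Other choices give hyperbolic wavelets \cite{Pap} and the nonlinear phase unwinding \cite{CS,CP}. Convergence in the norm of $H^p$, $1<p<\infty$, holds for all sequences satisfying \eqref{complete}, see \cite{CP}. Pointwise convergence is governed by the operator
\[
T^{\mathbf a}f=\sup_{n\ge1}|S_nf|,\qquad S_nf=\sum_{j=0}^{n-1}\langle f,\phi_j\rangle\phi_j ,
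\]
which is unbounded for some sequences \cite{M1}.

Let $d$ be the hyperbolic distance of curvature $-1$, so that
\[
\sinh\frac{d(a,a')}2=\frac{|a-a'|}{\sqrt{(1-|a|^2)(1-|a'|^2)}} .
\]
We consider sequences with
\begin{equation}\label{gap}
d(a_n,a_{n+1})\le D\qquad\text{for all }n\ge1 .
\end{equation}

\begin{theorem}\label{main}
Let $1<p<\infty$ and $D\ge0$. If $\mathbf a$ satisfies \eqref{gap}, then
\[
\|T^{\mathbf a}f\|_{L^p(\T)}\le C_p\,e^{D/(2p)}\|f\|_{L^p(\T)},
\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{corollary}\label{ae}
Suppose that $\sup_nd(a_n,a_{n+1})<\infty$ and $1<p<\infty$. The MT series of every $f\in L^p(\T)$ converges almost everywhere. If \eqref{complete} holds and $f\in H^p(\T)$, its sum is $f$.
\end{corollary}

Kolmogorov's divergent Fourier series excludes $p=1$. The dependence on $D$ cannot be improved either.

\begin{theorem}\label{sharp}
Let $1<p<\infty$. For every $D\ge0$ there is a sequence satisfying \eqref{complete} and \eqref{gap} for which $\|T^{\mathbf a}\|_{L^p\to L^p}\ge c_p\,e^{D/(2p)}$, where $c_p>0$ depends only on $p$.
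\end{theorem}

Boundedness on $L^2$ under \eqref{gap} was conjectured by Mnatsakanyan \cite{M2}, who proved the following case of it.

\begin{OldTheorem}[\cite{M2}]\label{old}
For $\frac12<r<1$ let $\mathbf a_r$ consist of the points $re^{2\pi in(1-r)}$, $1\le n\le\frac1{1-r}$. Then $T^{\mathbf a_r}$ is bounded on $L^2(\T)$, uniformly in $r$. The maximal operator of the sequence $(1-2^{-m})e^{2\pi in2^{-m}}$, where $2^m\le n<2^{m+1}$, is also bounded on $L^2(\T)$.
\end{OldTheorem}

These sequences satisfy \eqref{gap} with an absolute constant. Hence Theorem \ref{main} contains Theorem \ref{old} and extends it to all $1<p<\infty$. It also contains the Carleson--Hunt theorem \cite{Car,Hunt}, which the proof does not use.

The earlier paper \cite{M1} treats sequences in a disk $|z|\le r$, with the sharp $L^2$ bound $(\log\frac1{1-r})^{1/2}$, and sequences in a nontangential region. Theorem \ref{main} gives boundedness in the first case, with a worse constant. It does not cover the second, where the gaps may be unbounded. In the extremal example of \cite{M1,M2} consecutive points are at distance $2\log\log\frac1{1-r}+O(1)$. That example already gives Theorem \ref{sharp} for $p=2$, and ours is a variant of it.

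The proof of Theorem \ref{old} rests on the rotational symmetry of $\mathbf a_r$, which a general sequence lacks. The axiomatic Carleson theorems of \cite{M1,BDJST} require the oscillation of the phases to be doubling, and this fails near zeros close to the circle. As in \cite{M1}, we separate small and large scales, but for $S_nf(x)$ we cut at the distance from $x$ to $a_{n+1}$.

At large scales we prove a Cotlar-type inequality and a BMO estimate in the index $n$. At small scales we use wave packets lying exactly in the span of a block of the MT system. Our selection of trees adapts the size lemma of Lacey and Thiele \cite{LT}. The pointwise scheme with exceptional sets, in which each level contributes a single tree, goes back to Carleson and is explained in \cite{Dem}. For the classical operator, Fragkos and Krause \cite{FK} use a closely related combination of the John--Nirenberg inequality with a change of frequency after logarithmically many scales.

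Section \ref{prelim} moves the problem to the line and collects some lemmas. Section \ref{model} describes two model cases. Theorem \ref{main}, Corollary \ref{ae} and Theorem \ref{sharp} are proved in Sections \ref{proof}, \ref{proofcor} and \ref{lower}, respectively.

\subsection*{Notation}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $p$ and on the exponents in the statement at hand. They never depend on $D$. An interval $I$ has center $c_I$, and $z_I=c_I+i|I|$. We write $M$ for the uncentered Hardy--Littlewood maximal operator and $u^*(x)=\sup\{|u(z)|:|\re z-x|\le\im z\}$. The Riesz projection is $\Pi$, and $\Pi f$ is identified with its analytic extension. For $z$ in the upper half-plane $\C_+$, the Szeg\H o and Poisson kernels are
\[
K_z(y)=\frac{i}{2\pi(y-\bar z)},\qquad P_z(y)=K_z(y)+\overline{K_z(y)}=\frac{\im z}{\pi|y-z|^2}\quad(y\in\R).
\]
Thus $\Pi f(z)=\langle f,K_z\rangle$.

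\section{Preliminaries}\label{prelim}

We use standard facts on Hardy spaces and maximal functions, for which see \cite{Gar,Gra}. Among them are $\|u^*\|_s\lesssim\|u\|_{H^s}$ for $s=1,2$, the weak type $(1,1)$ of $f\mapsto(\Pi f)^*$, and the following consequence of the John--Nirenberg inequality:
\begin{equation}\label{bmoint}
\|G\|_s^s\lesssim\|G\|_{\mathrm{BMO}}^{s-2}\|G\|_2^2,\qquad 2<s<\infty .
\end{equation}
We also need the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}. If $x_j$ are finitely many distinct real numbers, $\delta_j=\min_{k\ne j}|x_j-x_k|$ and $u_j\in\C$, then
\begin{equation}\label{MV}
\Big|\sum_{j\ne k}\frac{u_j\overline{u_k}}{x_j-x_k}\Big|\le\frac{3\pi}2\sum_j\frac{|u_j|^2}{\delta_j}.
\end{equation}

Until the end of Section \ref{proof}, the points $a_j$ lie in $\C_+$ and satisfy \eqref{gap} for the hyperbolic metric of $\C_+$. Put
\[
h_j=\im a_j,\qquad A=100\,e^{D/2}.
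\]
Since $|a-a'|=2\sinh(d(a,a')/2)\sqrt{\im a\,\im a'}$, we have
\begin{equation}\label{path}
|a_j-a_{j+1}|\le A\sqrt{h_jh_{j+1}},\qquad |a_j-a_k|\le A\sum_{i=j}^kh_i\quad(j\le k).
\end{equation}
By Harnack's inequality, $h_j$ and $h_j/|x-a_j|^2$, $x\in\R$, change by a factor of at most $e^D\le A^2-1$ when $j$ increases by one. Define
\[
b_j(z)=\frac{z-a_j}{z-\overline{a_j}},\qquad B_{n,m}=\prod_{n<j\le m}b_j,\qquad B_n=B_{0,n},\qquad F_n=\Pi(\overline{B_n}f).
\]
The operator $Q_nf=B_nF_n$ is the orthogonal projection onto $B_nH^2$. The functions $e_j(y)=\sqrt{h_j/\pi}\,B_{j-1}(y)/(y-\overline{a_j})$ are orthonormal, and
\begin{equation}\label{coef}
(Q_{j-1}-Q_j)f=\langle f,e_j\rangle e_j,\qquad |\langle f,e_j\rangle|^2=4\pi h_j|F_{j-1}(a_j)|^2 .
\end{equation}
For real $x,y$, a telescoping sum gives
\[
\sum_{n<j\le m}e_j(y)\overline{e_j(x)}=\frac{B_m(y)\overline{B_m(x)}-B_n(y)\overline{B_n(x)}}{2\pi i(y-x)} .
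\]
Taking $L^2$ norms in $y$, we obtain
\begin{equation}\label{angular}
\int_\R\frac{|B_{n,m}(y)-B_{n,m}(x)|^2}{|y-x|^2}\,dy=4\pi\sum_{n<j\le m}\frac{h_j}{|x-a_j|^2}.
\end{equation}

\begin{lemma}\label{inner}
Let $\theta$ be a finite Blaschke product, $z\in\C_+$, $\tau=\theta(z)$ and $1<s<\infty$. Then $\int|\theta-c|^sP_z\lesssim1-|\tau|^2$, both for $c=\tau$ and for some $c$ of modulus one. The same holds in the disk.
\end{lemma}

\begin{proof}
We may assume $\tau\ge0$. The real part of $1-\theta$ lies in $[0,2]$ and has mean $1-\tau$ with respect to $P_z$. Its imaginary part vanishes at $z$. The theorem of M.~Riesz, transferred from the disk, gives $\int|1-\theta|^sP_z\lesssim1-\tau$. Since $(1-\tau)^s\le1-\tau$, the estimate for $c=\tau$ follows.
\end{proof}

\begin{lemma}\label{block}
Let $u$ be supported in an interval $I$, and let $n<m$ and $2<q<\infty$. Then
\[
\|(Q_n-Q_m)u\|_2^2\lesssim\big(|I|(1-|B_{n,m}(z_I)|^2)\big)^{1-2/q}\|u\|_q^2 .
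\]
\end{lemma}

\begin{proof}
Let $\theta=B_{n,m}$ and $1/s=1-2/q$, and take the unimodular $c$ of Lemma \ref{inner} at $z_I$. With $v=\overline{B_n}u$ and $v'=c\bar\theta v$, the left side equals
\[
\langle\Pi v,v\rangle-\langle\Pi v',v'\rangle\lesssim\|v\|_q\|v-v'\|_{q'}\le\|u\|_q^2\|\theta-c\|_{L^s(I)} .
\]
Now apply Lemma \ref{inner}, noting that $P_{z_I}\gtrsim1/|I|$ on $I$.
\end{proof}

The last lemma is a form of the John--Nirenberg inequality.

\begin{lemma}\label{JN}
Let $\mathcal I$ be a finite family of dyadic subintervals of a dyadic interval $J$, containing every dyadic interval between one of its members and $J$. Attach to each member a nonempty set of complex numbers, called its values. Suppose that for every $I_0\in\mathcal I$ and every value $v_0$ of $I_0$, pairwise disjoint members $I_i\subset I_0$ that have a value at distance at least $\epsilon$ from $v_0$ have total length less than $|I_0|/2$.

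Then for every integer $N\ge1$ there is a set of measure at most $2^{-N}|J|$ such that, for $x$ outside it, any two values of members containing $x$ differ by at most $4N\epsilon$.
\end{lemma}

\begin{proof}
By hypothesis, values of the same member, or of a member and its parent, differ by less than $\epsilon$. Fix a value $v_0$ of $J$. Let $I_i$ be the maximal members having a value $v_i$ with $|v_i-v_0|\ge\epsilon$. They are proper subintervals of $J$ of total length less than $|J|/2$, and comparison with their parents gives $|v_i-v_0|<2\epsilon$. Repeat the construction in each $I_i$, starting from $v_i$. By induction, the members with a value at distance at least $2N\epsilon$ from $v_0$ cover a set of measure at most $2^{-N}|J|$.
\end{proof}

\section{Two model cases}\label{model}

This section is motivation only and is not used in the proofs.

If $a_j\equiv i$, the problem is a conformal image of the classical one. Near the origin all the difficulty lies at scales below $1$, and it calls for time-frequency analysis.

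Next let $a_j=j+i\gamma$ with $\gamma$ small, so that $A\sim1/\gamma$, and suppose that $|x-a_{n+1}|\sim1$. Now the scales above $1$ matter, and $F_n(x)$ is close to $F_n(a_{n+1})$. By \eqref{coef}, the numbers $F_{j-1}(a_j)$ are square summable when the index $j$ has mass $h_j=\gamma$. A BMO estimate upgrades this to $p$-summability for $p>2$. Each index, however, serves a set of points $x$ of length about $1$. Passing from mass $\gamma$ to length $1$ costs $\gamma^{-1/p}$, which is the factor in Theorem \ref{main}.

In general both regimes occur, on the two sides of the scale $|x-a_{n+1}|$. By \eqref{path}, the sequence is a Lipschitz curve when it is parametrized by the mass $\sum h_j$. This takes the place of the symmetry of the second model.

\section{Proof of Theorem \ref{main}}\label{proof}

We reduce the theorem to a distributional inequality, and that inequality to two claims.

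\begin{proposition}\label{dist}
Let $1<p<\infty$, $L\ge1$ and $\lambda>0$. Let $E\subset\R$ have finite measure and $|f|\le\one_E$. Then
\[
\big|\{x\in\R:\max_{0\le n\le L}|F_n(x)|>C_p\lambda\}\big|\lesssim A\lambda^{-p}|E| .
\]
\end{proposition}

Let us deduce Theorem \ref{main}. For the measure $dx/A$ on the target, the proposition is a restricted weak type estimate at every exponent, with constants independent of $A$ and $L$. Marcinkiewicz interpolation and monotone convergence give
\begin{equation}\label{line}
\big\|\sup_n|F_n|\big\|_p\lesssim A^{1/p}\|f\|_p .
\end{equation}
On the circle, $S_nf=\Pi f-B_n\Pi(\overline{B_n}f)$, so it suffices to bound $\sup_{n\ge0}|\Pi(\overline{B_n}f)|$. After splitting $f$ and rotating, we may assume that $f$ is supported where $|\arg\zeta|\le\pi/4$. Where $|\arg\zeta|\ge\pi/2$, the supremum is $O(\|f\|_1)$. The map $\varphi(z)=(i-z)/(i+z)$ preserves hyperbolic distances and, up to unimodular constants, Blaschke factors. It satisfies
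\[
(\Pi u)(\varphi(z))=(z+i)\,\Pi\Big(\frac{u\circ\varphi}{\,\cdot+i}\Big)(z).
\]
Since $|x+i|\sim|\varphi'(x)|\sim1$ on $[-1,1]$, the estimate on the remaining half of the circle follows from \eqref{line}.

Now fix the data of Proposition \ref{dist}. We may redefine $a_j=a_L$ for $j>L$. Set
\[
\alpha=\min(1,\lambda^p/A),\qquad\kappa=A\alpha\le\lambda^p,\qquad\Omega=\{M\one_E>\alpha\}.
\]
The set $\Omega$ is empty if $\alpha=1$, and in all cases $|\Omega|\lesssim A\lambda^{-p}|E|$. Since $\alpha\le1$,
\begin{equation}\label{logA}
\alpha\log A\lesssim\kappa^{1/q}\qquad\text{for each fixed }q\ge1 .
\end{equation}
If $x\notin\Omega$, then $|F_n'(z)|\lesssim\alpha/\im z$ in the cone $|\re z-x|\le\im z$. For $z,z'$ in this cone it follows that
\begin{equation}\label{cone}
|F_n(z)-F_n(z')|\lesssim\alpha\big(1+|\log(\im z/\im z')|\big).
\end{equation}
A pair $(I,n)$, with $I$ dyadic and $0\le n\le L$, is \emph{admissible} if
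\[
\dist(a_{n+1},I)\ge A^6|I| .
\]
Admissibility passes to dyadic subintervals.

\begin{claim}\label{large}
Outside $\Omega$ and a set of measure $O(A\lambda^{-p}|E|)$, we have
\[
|F_n(x+i|x-a_{n+1}|)|\lesssim\lambda\qquad\text{for all }0\le n\le L .
\]
\end{claim}

\begin{claim}\label{small}
Outside $\Omega$ and a set of measure $O(A\lambda^{-p}|E|)$, we have
\[
|F_n(z_I)-F_n(z_{I_0})|\lesssim\lambda
\]
whenever $x\in I\subset I_0$, $I$ is dyadic and $(I_0,n)$ is admissible.
\end{claim}

Given $x$ and $n$, take the largest $I_0\ni x$ for which $(I_0,n)$ is admissible. Then $A^6|I_0|\sim|x-a_{n+1}|$. For $x\notin\Omega$, \eqref{cone} and \eqref{logA} show that $F_n(z_{I_0})$ and $F_n(x+i|x-a_{n+1}|)$ differ by $O(\lambda)$. Also $F_n(z_I)\to F_n(x)$ for almost every $x$ as $I$ shrinks to $x$. Hence the two claims imply Proposition \ref{dist}.

\subsection{Proof of Claim \ref{large}}

Put $\beta=\lambda^{(1+p)/2}$ if $\lambda\le1$, and $\beta=\lambda^{1/2}$ if $\lambda>1$. Then $\beta\le\lambda$, and $\alpha\log A\lesssim\beta$ by \eqref{logA}.

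\subsubsection{A truncated Cauchy integral}
Suppose first that $\alpha<1$. Then $\Omega$ contains almost all of $E$. Decompose $\Omega$ into the maximal dyadic intervals $J$ with $\dist(J,\Omega^c)\ge100|J|$. They satisfy $\dist(J,\Omega^c)\le201|J|$, so $f_J=f\one_J$ obeys
\[
\|f_J\|_1\lesssim\alpha|J| .
\]
Let $\Delta_J=\{|z-c_J|\le3|J|\}$. If the doubled disks $2\Delta_J$ and $2\Delta_{J'}$ meet, then $|J|\sim|J'|$, so each of them meets only $O(1)$ others. Splitting $f$ into $O(1)$ parts, we may assume that $f=\sum_{J\in\mathcal J}f_J$ for a subfamily $\mathcal J$ whose doubled disks are pairwise disjoint. Let
\[
\chi_J(z)=\min\big(1,(|z-c_J|/|J|-2)_+\big).
\]
For $y\in J\in\mathcal J$ put $\chi(z,y)=\chi_J(z)$ and $r(y)=|J|$. If $\alpha=1$, put instead $\mathcal J=\emptyset$, $\chi\equiv1$ and $r\equiv0$.

In both cases define
\begin{align}
U_n(z)=U_n[f](z)&=\frac1{2\pi i}\int\frac{\chi(z,y)\overline{B_n(y)}f(y)}{y-z}\,dy\notag\\
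&=F_n(z)-\sum_{J\in\mathcal J}(1-\chi_J(z))\,\Pi(\overline{B_n}f_J)(z).\label{U}
\end{align}
The last sum has at most one nonzero term, and it vanishes if $\re z\notin\Omega$. Write $\Sigma(z,R)=\{y:|y-z|\le R,\ r(y)\le R\}$. The definitions give:
\begin{itemize}
\item[(a)] if $\chi(z,y)\ne0$, then $|y-z|\ge\frac32r(y)$;
\item[(b)] $\int_{\Sigma(z,R)}|f|\lesssim\alpha R$;
\item[(c)] if $|y-z|\ge2|z-z'|$, then $|\chi(z,y)-\chi(z',y)|\lesssim|z-z'|/|y-z|$.
\end{itemize}
For (c), note that the difference vanishes unless $|y-z|\le7r(y)$.

\begin{lemma}\label{compare}
Let $n\le m$ and $\sum_{n<j\le m}h_j\le R$. Suppose that $z,z'\in\C_+$ and $a_{n+1},\dots,a_m$ are within distance $R/10$ of $z_0$. Put $f'=f\one_{\Sigma(z_0,R)}$ and $f''=f-f'$. Then
\[
|U_n[f''](z)-U_m[f''](z')|\lesssim\alpha,\qquad|U_n[f'](z)|\lesssim\alpha\log(2+R/\im z).
\]
In particular, $|U_n(z)-U_m(z')|\lesssim\alpha\log\big(2+R/\min(\im z,\im z')\big)$.
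\end{lemma}

\begin{proof}
By (a), only points $y$ with $|y-z_0|>R$ and $r(y)\le|y-z_0|$ contribute to the first expression. For these,
\[
|B_{n,m}(y)-1|\le\sum_{n<j\le m}\frac{2h_j}{|y-a_j|}\lesssim\frac R{|y-z_0|}.
\]
By this and (c), the two kernels differ by $O(R/|y-z_0|^2)$. Summing (b) over dyadic annuli gives the first bound. The second follows from (a) and (b) by summing over dyadic annuli with $\im z\le|y-z|\le2R$.
\end{proof}

Let $G_j=U_{j-1}(a_j)$. Lemma \ref{compare} with $R=10A^2h_j$ gives
\begin{equation}\label{adjacent}
|G_j-G_{j+1}|+|U_j(a_j)-G_{j+1}|\lesssim\alpha\log A .
\end{equation}
By \eqref{coef} and \eqref{U},
\begin{equation}\label{Gcoef}
h_j|G_j|^2\lesssim|\langle f,e_j\rangle|^2+\sum_{J\in\mathcal J}|\langle f_J,e_j\rangle|^2 .
\end{equation}
Bessel's inequality therefore gives $\sum_jh_j|G_j|^2\lesssim|E|$. Everything in this subsection remains true if $f$ is restricted to a measurable set.

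\subsubsection{The local estimate}

\begin{lemma}\label{local}
Let $\sum_{n<j\le m}h_j\le\ell$, and suppose that $f$ is supported in $\Sigma(z_0,20A\ell)$ for some $z_0$. Then $\sum_{n<j\le m}h_j|G_j|^2\lesssim\beta^2\ell$.
\end{lemma}

\begin{proof}
By $L^2$ continuity we may assume that only finitely many $f_J$ are nonzero. Sums over $J$ will run over these intervals, all of which lie in an interval of length $O(A\ell)$. Put
\[
\nu=\sum_{n<j\le m}h_j\delta_{\re a_j},\qquad\varrho_I=\sum_{n<j\le m}\frac{|I|h_j}{|z_I-\overline{a_j}|^2}.
\]
For every interval $I$ we have $1-|B_{n,m}(z_I)|^2\le4\varrho_I$, $|I|\varrho_I\le\ell$ and $\varrho_I\lesssim\inf_IM\nu$. The weak type $(1,1)$ of $M$ gives, for fixed $0<\vartheta<1$,
\begin{equation}\label{kolm}
\sum_J|J|\varrho_J^\vartheta\lesssim(A\ell)^{1-\vartheta}\ell^\vartheta=A^{1-\vartheta}\ell .
\end{equation}

\emph{The case $\lambda>1$.} Apply Lemma \ref{block} with $q=2p$ to $f$ and to each $f_J$. By \eqref{Gcoef}, (b) and \eqref{kolm},
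\[
\sum_{n<j\le m}h_j|G_j|^2\lesssim\ell^{1-1/p}(\alpha A\ell)^{1/p}+\alpha^{1/p}\sum_J|J|\varrho_J^{1-1/p}\lesssim\kappa^{1/p}\ell\le\beta^2\ell .
\]

\emph{The case $\lambda\le1$.} Now $\alpha<1$, $\kappa=\lambda^p\le1$ and $\beta^2=\kappa^{1+1/p}$. Write $\chi^j_J=\chi_J(a_j)$ and
\[
X=4\pi\sum_{n<j\le m}h_j|G_j|^2=\sum_{n<j\le m}\Big|\sum_J\chi^j_J\langle f_J,e_j\rangle\Big|^2 .
\]
We expand the square. If $\chi^j_J\ne0$, then $\dist(a_j,J)\gtrsim|z_J-\overline{a_j}|$. Bessel's inequality and the pointwise size of $e_j$ thus give
\[
\sum_{n<j\le m}|\chi^j_J\langle f_J,e_j\rangle|^2\lesssim|J|\min(\alpha,\alpha^2\varrho_J)\le\alpha^{1+1/p}|J|\varrho_J^{1/p}.
\]
By \eqref{kolm}, the diagonal terms contribute $O(\beta^2\ell)$.

For real sequences $c,c'$ let $\Lambda_j(c,c')=\sum_{J\ne J'}c_Jc'_{J'}\langle Q_jf_J,f_{J'}\rangle$. This form is Hermitian. By \eqref{coef} and summation by parts, the off-diagonal terms add up to
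\begin{equation}\label{abel}
\Lambda_n(\chi^{n+1},\chi^{n+1})-\Lambda_m(\chi^m,\chi^m)+\sum_{n<j<m}\re\Lambda_j(\chi^{j+1}+\chi^j,\chi^{j+1}-\chi^j).
\end{equation}
With $u=\overline{B_j}f$ and $J\ne J'$, we have
\[
\langle Q_jf_J,f_{J'}\rangle=\frac1{2\pi i}\int_{J'}\int_J\frac{u(y)\overline{u(x)}}{y-x}\,dy\,dx .
\]
Choose points $x_J\in J$ independently, with densities $|f_J|/\|f_J\|_1$. Apply \eqref{MV} to these points, with the numbers $c_J\|f_J\|_1u(x_J)/|u(x_J)|$, and take expectations. Since $|x_J-x_{J'}|\ge|J|$, the first two terms of \eqref{abel} are bounded by a constant times
\[
\sum_J\|f_J\|_1^2/|J|\lesssim\alpha^2A\ell\le\kappa^2\ell .
\]

Now fix $n<j<m$ and an interval $J$ with $\chi^{j+1}_J\ne\chi^j_J$. Then $a_i\in\Delta_J$ for some $i\in\{j,j+1\}$, so there are at most two such $J$. Consider
\[
H(z)=\sum_{J'\ne J}\frac1{2\pi i}\int_{J'}\frac{u(y)}{y-z}\,dy,\qquad z\in\Delta_J .
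\]
Because the doubled disks are disjoint, each term is $O(\alpha)$ and $|H'|\lesssim\alpha/|J|$ on $\Delta_J$. Moreover $U_j(a_i)=H(a_i)+O(\alpha)$. Finally, $\chi^{j+1}_{J'}+\chi^j_{J'}=2$ for all but at most one $J'\ne J$. With \eqref{adjacent} we get, for $x\in J$,
\[
\Big|\sum_{J'\ne J}(\chi^{j+1}_{J'}+\chi^j_{J'})Q_jf_{J'}(x)\Big|\le2|H(x)|+O(\alpha)\lesssim|G_{j+1}|+\kappa .
\]
By \eqref{path},
\[
|\chi^{j+1}_J-\chi^j_J|\,\|f_J\|_1\lesssim\alpha|a_{j+1}-a_j|\le\kappa\sqrt{h_jh_{j+1}} .
\]
The Cauchy--Schwarz inequality now bounds the sum in \eqref{abel} by a constant times $\kappa\sqrt{\ell X}+\kappa^2\ell$. As $\kappa\le\beta$, we have shown $X\lesssim\beta^2\ell+\beta\sqrt{\ell X}$, and the lemma follows.
\end{proof}

\subsubsection{Mean oscillation in the index}
Let $t_j=h_1+\dots+h_j$ and $t_0=0$. Define $G$ on $[0,\infty)$ by $G=G_j$ on the $j$th \emph{step} $[t_{j-1},t_j)$, and extend it evenly to $\R$. Then $\|G\|_2^2\lesssim|E|$.

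\begin{lemma}\label{bmo}
Let $Y\subset[0,\infty)$ be an interval of length $\ell$ that contains a step, and let the first step it contains have index $n+1$. Then
\[
\int_Y|G-U_n(a_{n+1}+i\ell)|\lesssim\beta\ell .
\]
Moreover, $\|G\|_{\mathrm{BMO}}\lesssim\beta$.
\end{lemma}

\begin{proof}
Let $n<j\le m$ be the indices of the steps contained in $Y$. Put $z_0=a_{n+1}+i\ell$ and $R=20A\ell$. By \eqref{path}, Lemma \ref{compare} applies and gives
\[
G_j-U_n(z_0)=U_{j-1}[f'](a_j)+O(\alpha\log A),\qquad n<j\le m .
\]
By Lemma \ref{local} for $f'$ and Cauchy--Schwarz, these steps contribute $O(\beta\ell)$.

Suppose that the step $j\in\{n,m+1\}$ meets $Y$ in a set of length $\ell'>0$. Then $\ell'\le h_j\le A^2\ell$ and $|a_j-z_0|\le2A^2\ell$. Lemma \ref{compare} with $R=20A^2\ell$ bounds its contribution by a constant times $\ell'\alpha\log(A^2\ell/\ell')\lesssim\beta\ell$.

An interval in $[0,\infty)$ containing no step meets at most two steps, and there \eqref{adjacent} applies. This proves the BMO bound.
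\end{proof}

\subsubsection{Conclusion}
Let $x\notin\Omega$ and $0\le n\le L$. Put
\[
\ell=|x-a_{n+1}|/A,\qquad z=x+iA\ell,\qquad Y=[t_n,t_n+\ell),
\]
so that $F_n(z)=U_n(z)$. If $h_{n+1}\le\ell$, we compare $U_n(z)$ with $U_n(a_{n+1}+i\ell)$ by Lemma \ref{compare} and then use Lemma \ref{bmo}. If $h_{n+1}>\ell$, we compare it with $U_n(a_{n+1})$, which is the value of $G$ on all of $Y$. Either way,
\[
|F_n(z)|\le\frac1\ell\int_Y|G|+O(\beta).
\]
It remains to measure the set of $x$ for which this average exceeds $\lambda$ for some $n$.

For such $x$ and $n$, the interior of $Y$ lies in a component $O$ of $\{MG>\lambda\}$. Then $t_n\in\overline O$ and $|x-a_{n+1}|\le A|O|$. Among the indices $n$ with $t_n\in\overline O$, all but the last have $[t_n,t_{n+1}]\subset\overline O$. By \eqref{path}, their points $a_{n+1}$ are within $A|O|$ of one another. So the points $x$ associated with $O$ form a set of measure at most a constant times $A|O|$. By \eqref{bmoint}, the total measure is at most a constant times
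\[
A\,|\{MG>\lambda\}|\lesssim A\lambda^{-s}\beta^{s-2}|E| .
\]
For $s=\max(2p,\,2+4/(p-1))$, the right side is at most $A\lambda^{-p}|E|$. This proves Claim \ref{large}.

\subsection{Proof of Claim \ref{small}}

We return to the original function $f$. By monotone convergence, we may consider only the dyadic intervals contained in $[-2^S,2^S)$ and of length at least $2^{-S}$, provided that the estimates do not depend on $S$. Then there are finitely many admissible pairs.

\subsubsection{Tiles and wave packets}
For $n\le m$ define
\[
\rho_I(j)=\frac{|I|h_j}{\dist(a_j,I)^2},\qquad\rho_I(n,m)=\rho_I(m,n)=\sum_{n<j\le m}\rho_I(j).
\]
This is a metric on the indices, and
\begin{equation}\label{mono}
\rho_{I'}(n,m)\le\frac{|I'|}{|I|}\rho_I(n,m)\qquad\text{for }I'\subset I .
\end{equation}
A \emph{tile} is a triple $\sigma=(I,n,m)$ with $(I,n)$ admissible, $m>n$ and
\[
A^{-6}\le\rho_I(n,m)\le A^{-2}.
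\]
It is \emph{central} if $A^{-5}\le\rho_I(n,m)\le A^{-3}$. Every admissible pair carries a central tile. Indeed, $\rho_I(n+1)\le A^{-6}$ and $\rho_I(j+1)\le(A^2-1)\rho_I(j)$, so we can take the largest $m$ with $\rho_I(n,m)\le A^{-3}$. It exists because the sequence is eventually constant.

Fix a tile, and write $z=z_I$, $\rho=\rho_I(n,m)$, $\theta=B_{n,m}$, $\tau=\theta(z)$ and $d_j=\dist(a_j,I)$. By \eqref{path},
\[
\Big|\frac{|I|}{d_j}-\frac{|I|}{d_{j+1}}\Big|\le A|I|\frac{\sqrt{h_jh_{j+1}}}{d_jd_{j+1}}\le\frac A2\big(\rho_I(j)+\rho_I(j+1)\big).
\]
Summing and using admissibility, we obtain
\begin{equation}\label{far}
d_j\ge\frac{|I|}{2A\rho}\ge50|I|\qquad(n<j\le m).
\end{equation}
Hence $1-|b_j(z)|^2=4|I|h_j/|z-\overline{a_j}|^2\sim\rho_I(j)$, and
\begin{equation}\label{tau}
1-|\tau|^2\sim\rho\ge A^{-6}.
\end{equation}

Define
\[
v_\sigma=\frac{\theta-\tau}{1-|\tau|^2}P_z,\qquad w_\sigma=B_n(K_z-\bar\tau v_\sigma),\qquad W(\sigma)=\langle f,w_\sigma\rangle .
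\]
The function $v_\sigma$ is rational, and the pole of $P_z$ at $z$ cancels. So $v_\sigma\in H^2$, and by the maximum principle
\begin{equation}\label{vbound}
|v_\sigma(\zeta)|\lesssim A^6\frac{|I|}{|\zeta-\bar z|^2}\qquad(\im\zeta\ge0).
\end{equation}
On $\R$ we have $\bar\tau v_\sigma+\theta\overline{v_\sigma}=P_z$. This gives two further formulas:
\begin{equation}\label{wform}
w_\sigma=-B_n\overline{K_z}+B_m\overline{v_\sigma}=B_nK_z+\frac{|\tau|^2B_n-\bar\tau B_m}{1-|\tau|^2}P_z .
\end{equation}
The definition shows that $w_\sigma\in B_nH^2$. The first formula shows that $B_m\overline{w_\sigma}\in H^2$, so $w_\sigma\perp B_mH^2$.

\begin{lemma}\label{WF}
If $\sigma=(I,n,m)$ is a tile and $I\not\subset\Omega$, then $|W(\sigma)-F_n(z_I)|\lesssim\lambda$.
\end{lemma}

\begin{proof}
The difference is at most a constant times $\rho^{-1}\int|f||\theta-\tau|P_z$. Let $R=|I|/(8A\rho)$, so that $|I|\le R\le A^5|I|$. If $|y-z|\le R$, then \eqref{far} gives
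\[
|\theta(y)-\tau|\le\sum_{n<j\le m}\frac{2h_j|y-z|}{|y-\overline{a_j}|\,|z-\overline{a_j}|}\lesssim\rho\frac{|y-z|}{|I|}.
\]
This region contributes $O(\alpha\log A)=O(\lambda)$. Outside it, $\int|f|^pP_z\lesssim\alpha|I|/R\sim\kappa\rho$. By H\"older's inequality and Lemma \ref{inner}, the remaining contribution is at most a constant times $\rho^{-1}(\kappa\rho)^{1/p}\rho^{1/p'}=\kappa^{1/p}\le\lambda$.
\end{proof}

\begin{lemma}\label{change}
Let $(I,n,m)$ and $(I',n,m')$ be central tiles with $I'\subset I$. Let $(I,k)$ be admissible, with $\eta=\rho_I(n,k)\le A^{-6}$. Then $(I,k,m)$ and $(I',k,m')$ are tiles, and
\begin{align*}
|F_n(z_{I'})-F_n(z_I)|&\le|F_k(z_{I'})-F_k(z_I)|+O(\eta^{1/2}),\\
|W(I',n,m')-W(I,n,m)|&\le|W(I',k,m')-W(I,k,m)|+O(A^{12}\eta^{1/2}).
\end{align*}
\end{lemma}

\begin{proof}
The first assertion follows from the triangle inequality and \eqref{mono}. Fix $x\in I'$ and let $c=B_k(x)\overline{B_n(x)}$. The function $\Xi=|K_{z_{I'}}-K_{z_I}|+P_{z_{I'}}+P_{z_I}$ satisfies $|y-x|\,\Xi(y)\lesssim|I|/(|I|+|y-x|)$. By Cauchy--Schwarz and \eqref{angular},
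\begin{equation}\label{close}
\int|B_k-cB_n|\,\Xi\lesssim(\eta/|I|)^{1/2}|I|^{1/2}=\eta^{1/2}.
\end{equation}
As $|f|\le1$, this proves the first inequality.

For the second, use the last formula in \eqref{wform}, where $\tau=\int B_m\overline{B_n}P_z$. Replacing $(B_n,\tau)$ by $(cB_n,\bar c\tau)$ multiplies that formula by $c$. By \eqref{close}, for each of the two intervals, the value of $\tau$ for the index $k$ differs from $\bar c\tau$ by $O(\eta^{1/2})$. The two coefficients in the formula are $O(A^6)$, and they are Lipschitz in $\tau$ with constant $O(A^{12})$ on the disk allowed by \eqref{tau}. Therefore
\[
\big\|(w_{I',k,m'}-w_{I,k,m})-c\,(w_{I',n,m'}-w_{I,n,m})\big\|_1\lesssim A^{12}\eta^{1/2},
\]
and we pair this function with $f$.
\end{proof}

\subsubsection{Orthogonality of trees}
A \emph{tree} $T$ consists of a \emph{top} tile $(J_T,n_T,m_0)$ and of \emph{leaves} $(I_i,n_T,m_i)$, which are tiles whose intervals $I_i\subset J_T$ are pairwise disjoint.

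\begin{lemma}\label{bessel}
Consider finitely many trees such that, for every index $j$,
\begin{equation}\label{overlap}
\sum_T\ \sum_{(I,n,m)\in T,\ n\le j\le m}\one_I\le2 .
\end{equation}
Attach to their tiles $\sigma=(I,n,m)$ numbers $c_\sigma$ with $|c_\sigma|\le|I|$ and $\sum_{\sigma\in T}c_\sigma=0$ for each $T$. Put $g_T=\sum_{\sigma\in T}c_\sigma w_\sigma$. Then
\[
\Big\|\sum_Tg_T\Big\|_2^2\lesssim A^{12}\sum_T|J_T| .
\]
\end{lemma}

\begin{proof}
Let $\sigma=(I,n,m)$ and $\sigma'=(I',n',m')$ be tiles with $n'\le n$, and use primes for the data of $\sigma'$. If $m'\le n$, then $w_\sigma\perp w_{\sigma'}$. Suppose that $n<m'$. Since $\overline{B_{n'}}w_\sigma\in H^2$, its pairings with $K_{z'}$ and with $P_{z'}$ agree. So \eqref{wform} gives
\[
\langle w_\sigma,w_{\sigma'}\rangle=\frac{\langle w_\sigma,B_{n'}P_{z'}\rangle-\tau'\langle w_\sigma,B_{m'}P_{z'}\rangle}{1-|\tau'|^2},
\]
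where
\begin{align*}
\langle w_\sigma,B_{n'}P_{z'}\rangle&=B_{n',n}(z')\big(K_z(z')-\bar\tau v_\sigma(z')\big),\\
\langle w_\sigma,B_{m'}P_{z'}\rangle&=-\overline{B_{n,m'}(z')K_z(z')}+\int B_m\overline{B_{m'}v_\sigma}\,P_{z'} .
\end{align*}
If $m\le m'$, the last integral equals $\overline{B_{m,m'}(z')v_\sigma(z')}$. Otherwise we bound it by a constant times
\[
A^6\int P_zP_{z'}=A^6\frac{|I|+|I'|}{\pi|z-\overline{z'}|^2}.
\]
Let $\Gamma_T=\sum_{\sigma\in T}c_\sigma K_{z_I}$ and $\widetilde\Gamma_T=\sum_{\sigma\in T}\overline{c_\sigma}K_{z_I}$. All tiles of $T$ have the same $n$. Summing over them and using \eqref{tau} and \eqref{vbound}, we find for $n'\le n_T<m'$ that
\begin{equation}\label{cross}
|\langle g_T,w_{\sigma'}\rangle|\lesssim A^6\big(|\Gamma_T(z')|+|\widetilde\Gamma_T(z')|\big)+A^{12}\sum_{\sigma\in T}|I|\,\frac{|I|+|I'|\one_{m'<m}}{|z-\overline{z'}|^2}.
\end{equation}
On the other hand,
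\[
\Big\|\sum_Tg_T\Big\|_2^2\le2\sum_T\ \sum_{\sigma':\,n'\le n_T<m'}|I'|\,|\langle g_T,w_{\sigma'}\rangle| .
\]
We insert \eqref{cross} and treat its terms in turn.

For $u\in H^2$,
\[
|\langle u,\Gamma_T\rangle|\le\sum_{\sigma\in T}|I||u(z_I)|\le2\int_{J_T}u^*\lesssim|J_T|^{1/2}\|u\|_2 ,
\]
so $\|\Gamma_T\|_2\lesssim|J_T|^{1/2}$. Since $\sum_{\sigma\in T}c_\sigma=0$, we have $|\Gamma_T(y)|\lesssim|J_T|^2/|y-z_{J_T}|^2$ outside $3J_T$. Thus $\|\Gamma_T\|_{H^1}\lesssim|J_T|$. By \eqref{overlap} with $j=n_T$,
\[
\sum_{\sigma':\,n'\le n_T<m'}|I'|\,|\Gamma_T(z')|\le2\|\Gamma_T^*\|_1\lesssim|J_T| .
\]
The same holds for $\widetilde\Gamma_T$.

If the intervals $I'$ of a family overlap at most twice, then
\begin{equation}\label{schur}
\sum_{I'}\frac{|I'|}{|z_I-\overline{z_{I'}}|^2}\lesssim\int_\R\frac{dx}{|z_I-x|^2}\lesssim\frac1{|I|}.
\end{equation}
For the terms $|I|^2|I'|/|z-\overline{z'}|^2$, fix $\sigma$ and sum over $\sigma'$, using \eqref{overlap} with $j=n$ and \eqref{schur}. The result is $O(|I|)$. For the terms $|I||I'|^2/|z-\overline{z'}|^2$, which occur only when $n<m'<m$, fix $\sigma'$ and sum over the tiles $\sigma$ of all trees, using \eqref{overlap} with $j=m'$. The result is $O(|I'|)$. Finally, $\sum_{\sigma\in T}|I|\le2|J_T|$.
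\end{proof}

\subsubsection{Selection of trees}
Call a tree \emph{$\epsilon$-large} if its leaves have total length at least $|J_T|/2$ and $|W(\sigma)-W(\sigma_0)|\ge\epsilon$ for every leaf $\sigma$, where $\sigma_0$ is the top. The \emph{pairs} of a tree are the pairs $(I,n)$ underlying its tiles.

\begin{lemma}\label{select}
For every $\epsilon>0$ there are sets $\mathcal R(\epsilon)$ and $\mathcal F(\epsilon)$ of admissible pairs with the following properties.
\begin{itemize}
\item[(i)] $\sum_{(J,k)\in\mathcal R(\epsilon)}|J|\lesssim A^{12}\epsilon^{-2}|E|$.
\item[(ii)] If $(I,n)\in\mathcal F(\epsilon)$, $I\subset J$ and $(J,n)$ is admissible, then $(J,n)\in\mathcal F(\epsilon)$.
\item[(iii)] No $\epsilon$-large tree has all its pairs in $\mathcal F(\epsilon)$.
\item[(iv)] If $(I,n)$ is admissible and not in $\mathcal F(\epsilon)$, there is $(J,k)\in\mathcal R(\epsilon)$ with $I\subset J$ and $\rho_I(n,k)\le3A^{-2}$.
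\end{itemize}
\end{lemma}

\begin{proof}
Write $(I,n)\prec(J,k)$ if $I\subset J$ and $\rho_I(n,k)\le A^{-2}$. Start with all admissible pairs. Among the $\epsilon$-large trees whose pairs all remain, select one with $n_T$ maximal, and remove all pairs $(I,n)\prec(J_T,n_T)$. Repeat as long as possible. The process ends, since each step removes the top pair, and the selected indices $n_T$ are nonincreasing. Let $\mathcal F(\epsilon)$ be the set of pairs that remain. Then (iii) holds, and (ii) follows from \eqref{mono}.

Discard a selected tree $T$ if $(J_T,n_T)\prec(J_{T'},n_{T'})$ for some $T'$ selected later. In this situation $J_T\ne J_{T'}$, since otherwise the top pair of $T'$ would have been removed with $T$. Let $\mathcal R(\epsilon)$ consist of the top pairs of the retained trees. Every removed pair starts a chain
\[
(I,n)\prec(J_0,k_0)\prec\dots\prec(J_s,k_s)\in\mathcal R(\epsilon)
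\]
with $J_0\subsetneq\dots\subsetneq J_s$. By \eqref{mono}, $\rho_I(k_i,k_{i+1})\le2^{-i}A^{-2}$. This proves (iv).

We check \eqref{overlap} for the retained trees. Within one tree it is clear. Let $T$ be selected before $T'$, and let $(I,n,m)\in T$ and $(I',n',m')\in T'$ be such that $[n,m]$ meets $[n',m']$. Then $n'\le n\le m'$, so $\rho_{I'}(n',n)\le A^{-2}$. If $I'\subset J_T$, then $(I',n')$ was removed with $T$. If $J_T\subset I'$, then $T$ was discarded. Both are impossible, so $I'$ is disjoint from $J_T\supset I$.

For a leaf $\sigma$ of a retained tree, choose $c_\sigma$ of modulus $|I|$ so that $\langle f,c_\sigma(w_\sigma-w_{\sigma_0})\rangle\ge\epsilon|I|$. Choose $c_{\sigma_0}$ so that the coefficients of the tree add up to zero. By Lemma \ref{bessel},
\[
\frac\epsilon2\sum_T|J_T|\le\Big\langle f,\sum_Tg_T\Big\rangle\lesssim|E|^{1/2}A^6\Big(\sum_T|J_T|\Big)^{1/2},
\]
which is (i).
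\end{proof}

\subsubsection{Conclusion}
For $l\ge0$ let
\[
\Theta=A(\lambda+\lambda^{-1}),\qquad\epsilon_l=2^{-l}\Theta^{-2},\qquad N_l=\lceil(p+26)\log_2(1/\epsilon_l)\rceil .
\]
Then
\begin{equation}\label{sums}
\sum_{l\ge0}N_l\epsilon_l\lesssim\Theta^{-1}\le\lambda,\qquad N_0\alpha\lesssim\alpha\log\Theta\lesssim\lambda .
\end{equation}
The last bound follows from \eqref{logA} and $\alpha\le\min(1,\lambda^p)$.

For each $l$ and each $(J,k)\in\mathcal R(\epsilon_l)$ we remove the exceptional set given by Lemma \ref{JN}, with $N=N_l$ and the following data.

If $l\ge1$, the members are the $I\subset J$ with $(I,k)\in\mathcal F(\epsilon_{l-1})$. The values of $I$ are the numbers $W(I,k,m)$ over all tiles on $(I,k)$, and $\epsilon=\epsilon_{l-1}$. The hypotheses hold by (ii) and (iii).

If $l=0$, the members are the $I\subset J$ with $I\not\subset\Omega$. The only value of $I$ is $F_k(z_I)$, and $\epsilon=C\alpha$ with $C$ a large absolute constant. To verify the hypothesis, let $I\subset I_0$ be members and put $u=\overline{B_k}f\one_{3I_0}$. Since $I_0\not\subset\Omega$, we have $\|u\|_1\le3\alpha|I_0|$ and
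\[
F_k(z_I)-F_k(z_{I_0})=\Pi u(z_I)+O(\alpha).
\]
If the left side has modulus at least $C\alpha$, then $(\Pi u)^*\ge C\alpha/2$ on $I$. By the weak type $(1,1)$ estimate, this happens on less than half of $I_0$.

By (i), the total measure removed is at most a constant times
\[
\sum_l2^{-N_l}A^{12}\epsilon_l^{-2}|E|\lesssim\lambda^{-p}|E| .
\]

Fix $x$ outside $\Omega$ and the removed sets. Let $(I_0,n)$ be admissible, and let $I_0\supset I_1\supset\dots\supset I_{i_1}=I$ be consecutive dyadic intervals containing $x$. Choose a central tile on each $(I_i,n)$, and let $W_i$ be the corresponding value of $W$.

The \emph{level} of $i$ is the least $l$ for which some $(J,k)\in\mathcal R(\epsilon_l)$ satisfies
\begin{equation}\label{level}
I_i\subset J,\qquad\rho_{I_i}(n,k)\le4A^{-2},
\end{equation}
and it is $\infty$ if there is no such $l$. By \eqref{mono}, the level is nonincreasing in $i$.

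Suppose that the level of $i$ exceeds $l$. By (iv), every admissible $(I_i,k)$ with $\rho_{I_i}(n,k)\le A^{-2}$ then lies in $\mathcal F(\epsilon_l)$. If also $i\ge1$, we apply (iii) to the tree with top over $I_{i-1}$ and a single leaf over $I_i$, and obtain
\begin{equation}\label{step}
|W_i-W_{i-1}|<\epsilon_l .
\end{equation}
In particular, $W_i$ is constant on the indices of level $\infty$.

Let $1\le l<\infty$, and let $i'\le i\le i''$ be the indices of level $l$, if there are any. We claim that
\begin{equation}\label{stretch}
|W_{i''}-W_{\max(i'-1,0)}|\lesssim N_l\epsilon_l .
\end{equation}
By \eqref{step}, each single step costs at most $\epsilon_{l-1}$. This settles the indices up to $\bar\imath=i'+N_l$, so assume that $i''>\bar\imath$. Take $(J,k)\in\mathcal R(\epsilon_l)$ satisfying \eqref{level} for $i'$. By \eqref{mono},
\[
\eta=\rho_{I_{\bar\imath}}(n,k)\le2^{-N_l}\le\epsilon_l^{26}.
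\]
Since $A\le1/\epsilon_l$, we have $\eta\le A^{-6}$ and $A^{12}\eta^{1/2}\le\epsilon_l$. Lemma \ref{change} therefore lets us replace $n$ by $k$ in $|W_{i''}-W_{\bar\imath}|$ at a cost $O(\epsilon_l)$. Both $(I_{\bar\imath},k)$ and $(I_{i''},k)$ lie in $\mathcal F(\epsilon_{l-1})$, and $x$ is outside the exceptional set of $(J,k)$. So the new difference is at most $4N_l\epsilon_{l-1}$, which proves \eqref{stretch}.

If there are indices of positive level, let $i_0$ be the last of them. Summing \eqref{stretch} and using \eqref{sums}, we get $|W_{i_0}-W_0|\lesssim\lambda$. Lemma \ref{WF} then gives
\[
|F_n(z_{I_{i_0}})-F_n(z_{I_0})|\lesssim\lambda .
\]
If there are none, put $i_0=0$.

All indices after $i_0$ have level $0$. For them we repeat the proof of \eqref{stretch} with $F_n(z_{I_i})$ in place of $W_i$. A single step now costs $O(\alpha)$ by \eqref{cone}, and we use the first inequality of Lemma \ref{change} and the exceptional sets for $l=0$. The result is
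\[
|F_n(z_I)-F_n(z_{I_{i_0}})|\lesssim N_0\alpha+\epsilon_0\lesssim\lambda .
\]
This proves Claim \ref{small}, and with it Proposition \ref{dist} and Theorem \ref{main}.

\section{Proof of Corollary \ref{ae}}\label{proofcor}

We are back on the circle. By Theorem \ref{main}, the functions in $L^p(\T)$ whose MT series converges almost everywhere form a closed subspace. For $p=2$ this subspace contains every $\phi_n$ and every function orthogonal to all of them, so it is the whole space. For other $p$ it contains the dense subspace $L^2\cap L^p$.

Under \eqref{complete}, the sum of the series is $\Pi f$ for $f\in L^2$. Both the sum and $\Pi f$ depend continuously on $f\in L^p$, so they agree for all such $f$. \qed

\section{Proof of Theorem \ref{sharp}}\label{lower}

If $\sinh(D/2)<2\pi$, the sequence $a_n\equiv0$ suffices. Otherwise let $\gamma=2\pi/\sinh(D/2)\le1$, let $L$ be a large multiple of $4$, and put $r=1-\gamma/L$. Define
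\[
a_j=re^{2\pi ij/L}\quad(j\le L),\qquad a_j=a_L\quad(j>L).
\]
Then \eqref{complete} holds. So does \eqref{gap}, because $|a_j-a_{j+1}|/(1-r^2)\le2\pi/\gamma$.

We have $B_n(0)=r^n$. Take $f=S_L1=1-r^LB_L$, so that $S_nf=1-r^nB_n$ for $n\le L$. On the circle $|f|=|B_L-r^L|$, and Lemma \ref{inner} gives
\[
\|f\|_p^p\lesssim1-r^{2L}\le2\gamma .
\]

The $j$th Blaschke factor at $e^{ix}$ equals $e^{-i\psi_j}$, where
\[
\psi_j=2\arctan\Big(\frac{1-r}{1+r}\cot\frac{x-2\pi j/L}2\Big).
\]
Let $\pi/2\le x\le\pi$, and let $n_0$ be the largest integer with $2\pi n_0/L<x$. Then $0<\psi_j<\pi$ for $1\le j\le n_0$. For $1\le k<L/4$ and $j=n_0+1-k$, the cotangent is at least $\cot(\pi k/L)\ge L/(4k)$, so $\psi_j\ge\gamma/(8k)$. If $L$ is large enough, it follows that $\psi_1+\dots+\psi_{n_0}\ge\pi/2$ for all these $x$.

As each term is less than $\pi$, some partial sum $\psi_1+\dots+\psi_n$ lies in $[\pi/2,3\pi/2]$. For this $n$ we have $\re B_n(e^{ix})\le0$, and hence $|S_nf(e^{ix})|\ge1$. Thus $T^{\mathbf a}f\ge1$ on a quarter of the circle, and
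\[
\|T^{\mathbf a}\|_{L^p\to L^p}\gtrsim\gamma^{-1/p}\sim e^{D/(2p)}.
\]
This completes the proof. \qed

\end{document}
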